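\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathpartir,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\fresh}{\mathrel{\#}}
\newcommand{\n}{\mathrm{n}}
\newcommand{\bn}{\mathrm{bn}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\ch}{\mathrel{\dot\leftrightarrow}}
\newcommand{\out}[2]{\overline{#1}\,#2}
\newcommand{\inn}[2]{\underline{#1}\,#2}
\newcommand{\bout}[3]{\overline{#1}\,(\nu #2)#3}
\newcommand{\lin}[3]{\underline{#1}(\lambda #2)#3}
\newcommand{\pass}[1]{\llparenthesis #1\rrparenthesis}
\newcommand{\case}{\mathbf{case}\;}
\newcommand{\bang}{\mathord{!}}
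\newcommand{\tr}[2]{\xrightarrow{#1}_{#2}}
\newcommand{\run}[2]{\xRightarrow{#1}_{#2}}
\newcommand{\step}[2]{\xmapsto{#1;\;#2}}
\newcommand{\sbis}{\mathrel{\dot\sim}}
\newcommand{\wbis}{\mathrel{\dot\approx}}
\newcommand{\rbis}{\doteq}
\newcommand{\Sim}{\mathrm{Sim}}
\newcommand{\Match}{\text{\textsc{match}}}
\newcommand{\Vars}{\text{\textsc{vars}}}
\newcommand{\Sort}{\text{\textsc{sort}}}

\title{A Short Proof of the Meta-theory\\ of Sorted Psi-calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sorted psi-calculi are a parametric family of applied process calculi.
Their main meta-theorem says that strong and weak bisimilarity satisfy the
usual congruence properties and structural laws. Its published proof is an
Isabelle development for one sort of names, followed by a translation and
further arguments by hand for several sorts.

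We give a short, self-contained proof that treats all sortings directly.
We characterise transitions by an auxiliary relation that has no
environments, no entailment and no communication rule. The structural laws
can be read off from this relation. A single argument then handles parallel
composition and restriction for all the equivalences, and replication
reduces to finite parallel composition. Two examples show that two clauses
of the printed definitions must be read as in the earlier formalisation of
psi-calculi for the theorem to be true.
\end{abstract}

\section{Introduction}

A framework for process calculi is useful to the extent that its instances
inherit a theory. For the sorted psi-calculi of Borgstr\"om, Gutkovas,
Parrow, Victor and {\AA}man Pohjola~\cite{BGPVA16}, the inherited theory
is Theorems 3.19--3.21 of that paper. They say that strong and weak
bisimilarity are preserved by the expected operators, that the associated
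substitution-closed relations are congruences, and that all four relations
contain structural congruence.

The proof in~\cite{BGPVA16} has several layers. An Isabelle development of
31909 lines covers calculi with one name sort. Inspection of its uses of
alpha-conversion extends it to calculi whose name sorts play no role. A
translation with error elements transfers part of the result to all
calculi, and the remaining part is redone by hand. In this paper we prove
the result from the definitions, assuming only elementary facts about
nominal sets.

\subsection{Background: Psi-calculi}

In a psi-calculus~\cite{BJPV11}, agents can make \emph{assertions}. These
determine which \emph{conditions} hold, and in particular which data terms
denote the same channel. A transition therefore takes place in an
environment $\Psi$. In $P\mid Q$, the environment of $P$ includes the
assertions of $Q$, which may mention names private to $Q$, and conversely.

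This mutual dependence is what makes the meta-theory laborious. To
rebracket a parallel composition, or to replace one component by a
bisimilar one, one has to rebuild a derivation under different
environments. The subjects of its labels must then often be exchanged for
equivalent terms that avoid the private names now in force.

\subsection{Simplification: Transitions without environments}

Once bound names are chosen apart, all the entailments in a derivation
consult the same assertion: the environment composed with the top-level
assertions of the whole agent. They can therefore be postponed. We define
\emph{steps}, which only open restrictions and collect what they find. For
example,
\[
(\nu a)(\pass{\Psi_1}\mid\out MN.P)\mid\case\varphi:\lin KxX.Q
\]
has a step that opens $a$ and collects $\Psi_1$, $\out MN$, $\varphi$ and
$\inn KN$, provided that $N$ matches the pattern. Only afterwards do we
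ask if this is a $\tau$-transition in $\Psi$, where $a$ is chosen fresh for
$\Psi$. It is one if $\Psi\otimes\Psi_1$ entails $\varphi$ and $M\ch K$.

Parallel composition acts on the labels of steps by union. So
associativity and scope extension hold by inspection, and one component of
a step can be replaced without touching the derivation for the other.

\subsection{Simplification: One argument for all bisimilarities}

Weak bisimulation has one clause for comparing assertions and another for
visible actions. The first is the second applied to an idle action $\iota$.
When a context moves around a passive agent, we regard the agent as doing
$\iota$. This case then merges with communication between agent and context.
The strong, weak and rooted equivalences differ in how many
$\tau$-transitions an answer may contain. Our argument respects that
number, so it is needed only once.

\subsection{Related work}

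The unsorted theorem is due to Bengtson, Johansson, Parrow and
Victor~\cite{BJPV11,JBPV10}, and its formalisation is presented
in~\cite{Ben12,BPW16}. Our candidate relation for parallel composition is
essentially theirs. {\AA}man Pohjola and Parrow~\cite{APP16} shorten some
individual proofs by up-to techniques. The closest earlier simplification
is by {\AA}man Pohjola~\cite{AP20}. He annotates transitions with the
prefix they come from, which also lets him drop symmetry and transitivity
of channel equivalence, and he relates the result to a reduction semantics.
His labelled rules still pass environments to their premises and keep track
of the order of frame binders. We borrow his device of letting each partner
in a communication use the other's subject.

Collecting constraints and proof obligations in a label, to be discharged
later, is the idea behind the tentative actions of Bartoletti and
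Zunino~\cite{BZ10} in a calculus of contracts. The symbolic semantics of
psi-calculi~\cite{JVP10} also postpones entailment, but retains environments
and a communication rule. Steps resemble Milner's
commitments~\cite{Mil93}, and Theorem~\ref{thm:steps} plays the role of the
Harmony Lemma~\cite{SW01}. For replication we combine two classical ideas:
a finite computation uses finitely many copies~\cite{SW01}, and reasoning
up to weak bisimilarity is sound when whole weak transitions are
matched~\cite{SM92}.

\subsection{Results and outline}

Section~\ref{sec:defs} recalls the framework. Section~\ref{sec:steps}
introduces steps and relates them to transitions; this is the only place
where we use induction on the transition rules. Section~\ref{sec:meta}
proves the three theorems of~\cite{BGPVA16}, as
Theorems~\ref{thm:bisim}--\ref{thm:struct}, with no additional requisites
on the calculus. Section~\ref{sec:examples} gives the counterexamples that
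determine how two of the printed definitions must be read.

\section{Definitions}\label{sec:defs}

The notions in this section are those of~\cite{BGPVA16}. Names are divided
into sorts, with infinitely many names of each name sort. All permutations
respect sorts. All data belong to nominal sets~\cite{Pit03}; we write
$\n(T)$ for the finite support of $T$, and $a\fresh T$ for $a\notin\n(T)$.
Sequences of binders consist of distinct names. A name \emph{chosen fresh}
has the required sort and avoids everything else under discussion.

\subsection{Parameters}

A sorted psi-calculus has nominal sets of terms $K,L,M,N$, patterns $X$,
conditions $\varphi$ and assertions $\Psi,\Theta$. It has an equivariant
entailment relation $\Psi\vdash\varphi$, composition $\Psi\otimes\Psi'$,
unit assertion $\one$, and channel equivalence condition $M\ch K$. We write
$\Psi\simeq\Psi'$ if the two assertions entail the same conditions.
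Composition must respect $\simeq$ and form, with $\one$, a commutative
monoid modulo $\simeq$. For each $\Psi$, the relation $\Psi\vdash M\ch K$
must be symmetric and transitive.

An equivariant function $\Sort$ assigns sorts to names, terms and patterns.
Four predicates on sorts say what can be sent on a channel
($\overline\propto$), what can be received on it ($\underline\propto$),
what can be substituted for a name, and which names can be restricted.

\subsection{Substitution and matching}

A substitution $\sigma=[\tilde x:=\tilde L]$ is always well sorted. It acts
equivariantly on each of the four data types. There are also equivariant
functions $\Vars(X)$, giving the sets of names that may be bound in $X$,
and $\Match(N,\tilde x,X)$, giving a finite set of term sequences. The
requisites are as follows.
\begin{description}
\item[(S1)] $T[\tilde x:=\tilde L]=((\tilde x\;\tilde y)\cdot T)[\tilde y:=\tilde L]$
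if $\tilde y\fresh T,\tilde x$. For a pattern $T$ this is required only
when some member of $\Vars(T)$ is fresh for the substitution.
\item[(S2)] $\Sort(M\sigma)$ can replace $\Sort(M)$ on either side of
$\overline\propto$ and on the left of $\underline\propto$. If
$\tilde x\in\Vars(X)$ and $\tilde x\fresh\sigma$, then
$\tilde x\in\Vars(X\sigma)$, and $\Sort(X\sigma)$ can replace $\Sort(X)$ on
the right of $\underline\propto$.
\item[(M)] If $\tilde x\in\Vars(X)$ and $\tilde L\in\Match(N,\tilde x,X)$,
then $[\tilde x:=\tilde L]$ is a substitution,
$\n(\tilde L)\subseteq\n(N)\cup(\n(X)\setminus\tilde x)$, and
$\tilde L\in\Match(N,\tilde y,(\tilde x\;\tilde y)\cdot X)$ for
$\tilde y\fresh X$.
\end{description}

\subsection{Agents}

Agents, taken up to alpha-equivalence, are given by
\[
P ::= \out MN.P \ \big|\ \lin M{\tilde x}X.P \ \big|\
\case\tilde\varphi:\tilde P \ \big|\ (\nu a)P \ \big|\ (P\mid P)
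\ \big|\ \bang P \ \big|\ \pass\Psi .
\]
The empty case statement is $\nil$. Substitution acts componentwise and
avoids capture. An agent is \emph{guarded} if each of its assertions lies
under an input or output prefix. It is \emph{well-formed} if replicated
agents and case branches are guarded, restricted names have restrictable
sorts, outputs satisfy $\Sort(M)\mathrel{\overline\propto}\Sort(N)$, and
inputs satisfy $\Sort(M)\mathrel{\underline\propto}\Sort(X)$ and
$\tilde x\in\Vars(X)$. We consider only well-formed agents.

\begin{lem}\label{lem:subst}
Substitution preserves well-formedness. For $G=\lin M{\tilde x}X.P$, the
set of agents $P[\tilde x:=\tilde L]$ with
$\tilde L\in\Match(N,\tilde x,X)$ does not depend on the choice of the
bound names $\tilde x$, and their supports lie in $\n(G)\cup\n(N)$.
\end{lem}
\begin{proof}
Structural induction gives the first claim from (S2), and extends (S1) to
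agents. By (S1) and (M), any two choices of $\tilde x$ give the same set as
a third, fresh choice. By (S1) and equivariance,
$\n(P[\tilde x:=\tilde L])\subseteq(\n(P)\setminus\tilde x)\cup\n(\tilde L)$,
and (M) bounds $\n(\tilde L)$.
\end{proof}

\subsection{Frames and transitions}

A frame $(\nu\tilde b)\Psi$ is an assertion under binders, up to
alpha-equivalence. It entails $\varphi$ if $\Psi\vdash\varphi$ when
$\tilde b$ is chosen fresh for $\varphi$. Frames are composed by choosing
their binders apart and composing their assertions. The frame of an agent
is given by $\F(\pass\Psi)=\Psi$, $\F(P\mid Q)=\F(P)\otimes\F(Q)$,
$\F((\nu a)P)=(\nu a)\F(P)$, and $\F(P)=\one$ otherwise.

The actions are inputs $\inn KN$, outputs $\bout K{\tilde a}N$ with
$\tilde a\subseteq\n(N)$, and $\tau$. Here $K$ is the subject and $N$ the
object. The names $\bn(\alpha)=\tilde a$ of an output bind into the object
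and the derivative; other actions have no bound names. We write
$P\tr\alpha\Psi P'$ for the transition usually written
$\Psi\rhd P\xrightarrow\alpha P'$. Transitions are taken up to
alpha-equivalence and are defined in Table~\ref{tab:sos}. Outside these
rules we add an \emph{idle action} $\iota$, whose transitions are
$P\tr\iota\Psi P$.

\begin{table}[t]
\begin{mathpar}
\inferrule*[left=In]{\Psi\vdash M\ch K\\ \tilde L\in\Match(N,\tilde x,X)}
 {\lin M{\tilde x}X.P\tr{\inn KN}\Psi P[\tilde x:=\tilde L]}
\and
\inferrule*[left=Out]{\Psi\vdash M\ch K}{\out MN.P\tr{\out KN}\Psi P}
\and
\inferrule*[left=Com]
 {P\tr{\bout M{\tilde a}N}{\Psi_Q\otimes\Psi}P'\\
  Q\tr{\inn KN}{\Psi_P\otimes\Psi}Q'\\
  \Psi\otimes\Psi_P\otimes\Psi_Q\vdash M\ch K}
 {P\mid Q\tr\tau\Psi(\nu\tilde a)(P'\mid Q')}
\and
\inferrule*[left=Par]{P\tr\alpha{\Psi_Q\otimes\Psi}P'}
 {P\mid Q\tr\alpha\Psi P'\mid Q}
\and
\inferrule*[left=Case]{P_i\tr\alpha\Psi P'\\ \Psi\vdash\varphi_i}
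 {\case\tilde\varphi:\tilde P\tr\alpha\Psi P'}
\and
\inferrule*[left=Rep]{P\mid\bang P\tr\alpha\Psi P'}{\bang P\tr\alpha\Psi P'}
\and
\inferrule*[left=Scope]{P\tr\alpha\Psi P'\\ b\fresh\alpha,\Psi}
 {(\nu b)P\tr\alpha\Psi(\nu b)P'}
\and
\inferrule*[left=Open]
 {P\tr{\bout M{\tilde a}N}\Psi P'\\ b\fresh\tilde a,\Psi,M\\ b\in\n(N)}
 {(\nu b)P\tr{\bout M{\tilde a\cup\{b\}}N}\Psi P'}
\end{mathpar}
\caption{Transitions. \textsc{Com} and \textsc{Par} also have mirror
images. We take $\F(P)=(\nu\tilde b_P)\Psi_P$ and
$\F(Q)=(\nu\tilde b_Q)\Psi_Q$. \textsc{Com} requires $\tilde a\fresh Q$,
$\tilde b_P\fresh\Psi,P,Q,M,\tilde b_Q$ and $\tilde b_Q\fresh\Psi,P,Q,K$.
\textsc{Par} requires $\bn(\alpha)\fresh Q$ and
$\tilde b_Q\fresh\Psi,P,\alpha$. \textsc{Open} may insert $b$ at any
position.}
\label{tab:sos}
\end{table}

\section{Steps}\label{sec:steps}

\subsection{Definition and basic properties}

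\begin{defi}[Rearrangement]\label{def:rearr}
Let $\cong$ be the least equivalence that is preserved by parallel
composition and restriction and satisfies
\begin{gather*}
P\mid\nil\cong P\qquad P\mid Q\cong Q\mid P\qquad
P\mid(Q\mid R)\cong(P\mid Q)\mid R\\
(\nu a)(\nu b)P\cong(\nu b)(\nu a)P\qquad
Q\mid(\nu a)P\cong(\nu a)(Q\mid P)\quad\text{if }a\fresh Q.
\end{gather*}
\end{defi}

This relation is equivariant and preserves support and well-formedness. Up
to $\cong$ we can write $(\nu B)P$ for a finite set $B$. An agent $R$ is
\emph{flat} if it is a parallel composition of assertions, prefixed agents,
case statements and replications. Its frame is then an assertion, written
$\Psi_R$.

\begin{defi}[Steps]
A \emph{step} has the form $P\step B\Lambda P'$. Here $B$ is a finite set
of names, and $\Lambda$ is a finite multiset of assertions, conditions and
\emph{offers} $\out MN$ and $\inn MN$, each tagged with its kind. Steps are
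generated by the rules below, where $G$ is a prefixed agent, a case
statement or a replication. In each rule the name set of the conclusion must
be fresh for the source of the conclusion, and $\uplus$ requires
disjointness.
\begin{mathpar}
\pass\Psi\step\emptyset\Psi\pass\Psi
\and
G\step\emptyset\emptyset G
\and
\out MN.P\step\emptyset{\out MN}P
\and
\inferrule{\tilde L\in\Match(N,\tilde x,X)}
 {\lin M{\tilde x}X.P\step\emptyset{\inn MN}P[\tilde x:=\tilde L]}
\and
\inferrule{P\step B\Lambda P'\\ Q\step C\Gamma Q'}
 {P\mid Q\step{B\uplus C}{\Lambda+\Gamma}P'\mid Q'}
\and
\inferrule{P\step B\Lambda P'}{(\nu a)P\step{\{a\}\uplus B}\Lambda P'}
\and
\inferrule{P_i\step B\Lambda P'\\ \Lambda\text{ has an offer}}
 {\case\tilde\varphi:\tilde P\step B{\Lambda+\varphi_i}P'}
\and
\inferrule{P\mid\bang P\step B\Lambda P'\\ \Lambda\text{ has an offer}}
 {\bang P\step B\Lambda P'}
\end{mathpar}
A step without offers is \emph{idle}. We write $\Psi_\Lambda$ for the
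composition of the assertions in $\Lambda$, which is determined up to
$\simeq$.
\end{defi}

The names in $B$ are not binders, but the step relation is equivariant.
Since agents are alpha-equivalence classes, the steps of $(\nu A)P$ are
\begin{equation}\label{eq:inv}
(\nu A)P\step{\pi A\uplus B}\Lambda P',\quad\text{where }
\pi P\step B\Lambda P'\text{ and $\pi$ fixes each free name of }(\nu A)P.
\end{equation}

\begin{lem}\label{lem:basic}
Let $P\step B\Lambda P'$.
\begin{enumerate}
\item The supports of the assertions, conditions, subjects and output
objects in $\Lambda$ lie in $\n(P)\cup B$. Each name of $P'$ lies in
$\n(P)\cup B$ or in an input object of $\Lambda$. The agent $(\nu B)P'$ is
well-formed.
\item If $P$ is guarded, $\Lambda$ contains no assertion. In general,
$\F(P)=(\nu\tilde b)\Psi_P$ for some $\tilde b\subseteq B$ and
$\Psi_P\simeq\Psi_\Lambda$. Hence, if $B\fresh\Psi,\varphi$, then
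$\Psi\otimes\F(P)\vdash\varphi$ iff $\Psi\otimes\Psi_\Lambda\vdash\varphi$.
\item If the step is idle, then $\Lambda$ contains no condition, $P'$ is
flat and $P\cong(\nu B)P'$. Every agent has an idle step with $B$ chosen
fresh.
\item If $P$ is flat, then $P'\cong(\nu D)R$, where $D$ can be chosen
fresh, $R$ is flat, and $\Psi_R\simeq\Psi_P\otimes\Psi''$ for some $\Psi''$.
\end{enumerate}
\end{lem}
\begin{proof}
Each rule preserves (1), (2) and the first sentence of (3). For (1), the
input rule uses Lemma~\ref{lem:subst}. For (2), the rules for case and
replication use that the source of the premise is guarded. Idle steps exist
by induction on $P$. In (4), $P'$ arises from $P$ by replacing components
that are not assertions. Apply (3) to the new components and extend the
scopes.
\end{proof}

\begin{lem}\label{lem:rearr}
If $P\cong Q$ and $P\step B\Lambda P'$, then $Q\step B\Lambda Q'$ for some
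$Q'\cong P'$.
\end{lem}
\begin{proof}
Union of labels is associative and commutative, and the only step of $\nil$
has the empty label. Under any bracketing, the side conditions say that the
name sets are pairwise disjoint and fresh for all components. This settles
the first three laws, in both directions. The description~\eqref{eq:inv}
does not depend on the order of $A$, which settles the fourth. On either
side of the last law, a step combines a step $Q\step C\Gamma Q'$ and a step
$(a\;a')\cdot P\step B\Lambda P'$, subject to $\{a'\}\uplus B\uplus C$
being fresh for $Q$ and $(\nu a)P$. Finally, the property is preserved by
parallel composition, and by restriction because $\cong$ is equivariant and
preserves support.
\end{proof}

\subsection{Steps and transitions}

\begin{defi}[Realisation]
A step $P\step B\Lambda P'$ \emph{realises $\alpha$ in $\Psi$} if
$B\fresh\Psi$, one of the rows
\[
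\begin{array}{l|l|l}
\text{all offers of }\Lambda&\alpha&\text{provided that}\\ \hline
\text{none}&\iota&\\
\inn MN&\inn KN&B\fresh K,N\\
\out MN&\bout K{\tilde a}N&B\fresh K\text{ and $\tilde a$ lists }B\cap\n(N)\\
\out MN,\ \inn KN&\tau&
\end{array}
\]
applies, and $\Psi\otimes\Psi_\Lambda$ entails all the \emph{tests}. These
are the conditions in $\Lambda$ and, in the last three rows, the
\emph{channel test} $M\ch K$. The \emph{result} is
$(\nu\,B\setminus\bn(\alpha))P'$.
\end{defi}

The names in $B\setminus\bn(\alpha)$ are fresh for $\Psi$, $P$, $\alpha$
and the result. By equivariance they can always be chosen fresh. The next
lemma justifies the scope extensions that we make in results.

\begin{lem}[Separation]\label{lem:sep}
Suppose that $P\step B\Lambda P_1$ and $Q\step C\Gamma Q_1$ combine into a
step of $(\nu A)(P\mid Q)$ that realises an action. If $b\in B$ occurs in
$\Gamma$ or $Q_1$, then $\Lambda$ has an offer $\out MN$, $\Gamma$ has an
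offer $\inn KN$, and $b\in\n(N)$. The same holds with the two steps
exchanged.
\end{lem}
\begin{proof}
Since $b\fresh Q,C$, Lemma~\ref{lem:basic}(1) puts $b$ in an input object
$N$ of $\Gamma$. This excludes the input row. So $N$ is also an output
object, and by Lemma~\ref{lem:basic}(1) that output is not in $\Gamma$.
\end{proof}

\begin{thm}[Steps characterise transitions]\label{thm:steps}
Let $\bn(\alpha)$ be fresh for $\Psi$, $P$ and the subject of $\alpha$. Up
to $\cong$, the agents $P'$ with $P\tr\alpha\Psi P'$ are exactly the
results of the steps of $P$ that realise $\alpha$ in $\Psi$.
\end{thm}
\begin{proof}
For $\alpha=\iota$ this is Lemma~\ref{lem:basic}(3). Let $\alpha\ne\iota$.

\emph{From steps to transitions.} We use induction on the step. The prefix
rules give \textsc{In} and \textsc{Out}, and the rule for replication gives
\textsc{Rep}. The rule for case gives \textsc{Case}, since there
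$\Psi_\Lambda\simeq\one$. The rule for $(\nu a)$ gives \textsc{Open} if
$a\in\bn(\alpha)$. Otherwise $a\fresh\alpha,\Psi$, and it gives
\textsc{Scope}.

Now let the step combine $P\step B\Lambda P_1$ and $Q\step C\Gamma Q_1$.
Represent the two frames as in Lemma~\ref{lem:basic}(2), so that
$B\fresh\Psi_Q$ and $C\fresh\Psi_P$. Up to symmetry there are two cases.
If the step of $Q$ is idle, the step of $P$ realises $\alpha$ in
$\Psi_Q\otimes\Psi$. Induction and \textsc{Par} give the derivative
\[
(\nu\,B\setminus\bn(\alpha))P_1\mid Q\;\cong\;
(\nu\,(B\cup C)\setminus\bn(\alpha))(P_1\mid Q_1).
\]
Otherwise $P$ offers $\out MN$ and $Q$ offers $\inn KN$. By
Lemma~\ref{lem:basic}(1), $B\fresh K$ and $C\fresh M,N$. So the step of $P$
realises $\bout K{\tilde a}N$ in $\Psi_Q\otimes\Psi$, where $\tilde a$
lists $B\cap\n(N)$, and the step of $Q$ realises $\inn MN$ in
$\Psi_P\otimes\Psi$. Induction and \textsc{Com} give the derivative
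\[
(\nu\tilde a)\bigl((\nu\,B\setminus\tilde a)P_1\mid(\nu C)Q_1\bigr)
\;\cong\;(\nu\,B\cup C)(P_1\mid Q_1).
\]
Both rearrangements use Lemma~\ref{lem:sep}.

\emph{From transitions to steps.} We use induction on the derivation. By
equivariance it suffices to treat one admissible choice of $\bn(\alpha)$.
In each rule other than \textsc{Com}, we can choose the bound names of the
premise's action fresh by alpha-converting premise and conclusion together.

\textsc{In} and \textsc{Out} are immediate. For \textsc{Case},
\textsc{Rep}, \textsc{Scope} and \textsc{Open}, take the step given by
induction, with its name set fresh, and apply the corresponding step rule.
For \textsc{Case} we again use $\Psi_\Lambda\simeq\one$.

For \textsc{Par}, realise the premise by $P\step B\Lambda P_1$ and take an
idle step $Q\step C\Gamma Q_1$, with $B$ and $C$ fresh and disjoint. By
Lemma~\ref{lem:basic}(2) there is a swapping $q$ of $\tilde b_Q$ with names
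in $C$ such that $q\Psi_Q\simeq\Psi_\Gamma$. It fixes $\Psi$,
$\Psi_\Lambda$ and the tests, since their names lie in
$\n(\Psi,P,\alpha)\cup B$. Hence the tests are entailed by
$\Psi\otimes\Psi_\Lambda\otimes\Psi_\Gamma$, and the combined step realises
$\alpha$. The first display above identifies its result.

For \textsc{Com}, realise the input premise by $Q\step C\Gamma Q_1$, with
offer $\inn{K_0}N$ and $C$ fresh. Swapping $\tilde a$ with fresh names fixes
$Q$ and $C$, so by Lemma~\ref{lem:basic}(1) it changes only the input
object and the target of this step. We may thus rename $\tilde a$ to fresh
names simultaneously in $N$, $P'$ and $Q'$, leaving the conclusion
unchanged. Now realise the output premise by $P\step B\Lambda P_1$, with
offer $\out{M_0}N$ and $B\fresh\Psi,Q,M,K,\tilde b_P,\tilde b_Q,C$.

Take $q$ as before, and likewise a swapping $p$ of $\tilde b_P$ with names
in $B$ such that $p\Psi_P\simeq\Psi_\Lambda$. The two swappings are
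disjoint, $pM=M$ and $qK=K$. Apply $q$ to the entailments for the output
premise, $p$ to those for the input premise, and $pq$ to the third premise.
By Lemma~\ref{lem:basic}(1), we find that
$\Psi\otimes\Psi_\Lambda\otimes\Psi_\Gamma$ entails the conditions in
$\Lambda+\Gamma$ as well as
\[
M_0\ch qM,\qquad K_0\ch pK,\qquad qM\ch pK.
\]
It therefore entails $M_0\ch K_0$, and the combined step realises $\tau$.
The second display above identifies its result.
\end{proof}

\begin{cor}\label{cor:trans}\leavevmode
\begin{enumerate}
\item If $P\tr\alpha\Psi P'$, then $P'$ is well-formed and
$\n(P')\subseteq\n(P)\cup\n(\alpha)$. If $\alpha$ is an output with object
$N$, then $\n(N,P')\subseteq\n(P)\cup\bn(\alpha)$.
\item Let $P\cong Q$ and $\Psi\simeq\Theta$. Then $\Psi\otimes\F(P)$ and
$\Theta\otimes\F(Q)$ entail the same conditions, and $P\tr\alpha\Psi P'$
implies $Q\tr\alpha\Theta Q'$ for some $Q'\cong P'$.
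\end{enumerate}
\end{cor}
\begin{proof}
The claims respect alpha-conversion, so choose $\bn(\alpha)$ fresh. Apply
Theorem~\ref{thm:steps} and Lemmas~\ref{lem:basic} and~\ref{lem:rearr} to
a step with a fresh name set. For the frames, use an idle step.
\end{proof}

\section{Meta-theory}\label{sec:meta}

\subsection{Recollection}\label{sec:recollection}

We write $P\le_\Psi Q$ (\emph{static implication}) if $\Psi\otimes\F(Q)$
entails every condition that $\Psi\otimes\F(P)$ entails. The equivalences
are presented together, in three \emph{modes}: strong, weak and rooted. Let
$\Rightarrow_\Psi$ be the identity in the strong mode, and the reflexive
transitive closure of $\tr\tau\Psi$ in the other two.

\begin{defi}[Runs]
A \emph{run} $Q\run\ell\Psi Q'$ has one of two forms.
\begin{itemize}
\item For $\ell=\tau$, it is a sequence of $\tau$-transitions in $\Psi$:
exactly one in the strong mode, any number in the weak mode, and at least
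one in the rooted mode. We put $\Psi\ell=\Psi$.
\item For $\ell=(\alpha,W,\Psi')$, where $\alpha\ne\tau$ and $W$ is an
agent, it is a sequence
\[
Q\Rightarrow_\Psi Q_1\tr\alpha\Psi Q_2\Rightarrow_{\Psi\otimes\Psi'}Q'
\quad\text{with}\quad W\le_\Psi Q_1 .
\]
We put $\Psi\ell=\Psi\otimes\Psi'$. The bound names of $\ell$ are those of
$\alpha$.
\end{itemize}
\end{defi}

\begin{defi}[Bisimilarities]\label{def:bisim}
For a set $\TT$ of triples $(\Psi,P,Q)$, let $\Sim(\TT)$ consist of the
triples $(\Psi,P,Q)$ such that, whenever $P\tr\alpha\Psi P'$ and
$\bn(\alpha)\fresh\Psi,Q$, there is a run $Q\run\ell\Psi Q'$ with
$\TT(\Psi\ell,P',Q')$
\begin{description}
\item[(T)] for $\ell=\tau$, if $\alpha=\tau$;
\item[(V)] for each $\ell$ of the form $(\alpha,P,\Psi')$, if $\alpha$ is
an input, an output or $\iota$.
\end{description}
A relation $\RR$ is \emph{closed} if $\RR(\Psi,P,Q)$ implies
$\RR(\Psi,Q,P)$ and $\RR(\Psi\otimes\Psi',P,Q)$ for all $\Psi'$.
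\emph{Strong bisimilarity} $\sbis$ and \emph{weak bisimilarity} $\wbis$ are
the largest closed $\RR$ with $\RR\subseteq\Sim(\RR)$, in the strong and
the weak mode respectively. \emph{Weak $\tau$-bisimilarity} $\rbis$ is the
largest closed relation contained in $\Sim(\wbis)$ in the rooted mode.

We write $P\sim_\Psi Q$ if $P\tilde\sigma\sbis_\Psi Q\tilde\sigma$ for all
finite sequences $\tilde\sigma$ of substitutions, and $P\approx_\Psi Q$ if
$P\tilde\sigma\rbis_\Psi Q\tilde\sigma$ for all such sequences.
\end{defi}

These are the usual relations. In the weak mode, (V) for $\iota$ is the
clause called weak static implication, and the rest is weak simulation. (The
universal quantifier on $\Psi'$ in the clause for visible actions is left
implicit in~\cite{BGPVA16}.) In the strong mode, (V) for $\iota$ and
symmetry give static equivalence. The usual strong simulation clause
relates the derivatives in $\Psi$ itself. For a closed relation it implies
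(V). Conversely, (V) gives it with $\Psi\otimes\one$ for $\Psi$, which by
Lemma~\ref{lem:inv} makes no difference to $\sbis$.

\begin{defi}[Congruence]
Consider the following rules for a relation $\asymp$.
\[
\begin{array}{lrcl}
\textsc{CPar}&P\asymp_\Psi Q&\Longrightarrow&P\mid R\asymp_\Psi Q\mid R\\
\textsc{CRes}&P\asymp_\Psi Q,\ a\fresh\Psi&\Longrightarrow&
 (\nu a)P\asymp_\Psi(\nu a)Q\\
\textsc{CBang}&P\asymp_\Psi Q&\Longrightarrow&\bang P\asymp_\Psi\bang Q\\
\textsc{COut}&P\asymp_\Psi Q&\Longrightarrow&\out MN.P\asymp_\Psi\out MN.Q\\
\textsc{CCase}&\forall i.\ P_i\asymp_\Psi Q_i&\Longrightarrow&
 \case\tilde\varphi:\tilde P\asymp_\Psi\case\tilde\varphi:\tilde Q\\
\textsc{CIn}&P\asymp_\Psi Q,\ \tilde x\fresh\Psi&\Longrightarrow&
 \lin M{\tilde x}X.P\asymp_\Psi\lin M{\tilde x}X.Q\\
\textsc{CIn-2}&\forall\tilde L.\ P[\tilde x:=\tilde L]\asymp_\Psi
 Q[\tilde x:=\tilde L]&\Longrightarrow&
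 \lin M{\tilde x}X.P\asymp_\Psi\lin M{\tilde x}X.Q
\end{array}
\]
Suppose that each $\asymp_\Psi$ is an equivalence. Then $\asymp$ is a
\emph{congruence} if it satisfies the first six rules, a
\emph{pseudo-congruence} if it satisfies the first four and \textsc{CIn-2},
and a \emph{\textsc{CCase}-pseudo-congruence} if it satisfies the first
five and \textsc{CIn-2}.
\end{defi}

At two points we follow the formalisation~\cite{Ben12} rather than the
letter of~\cite{BGPVA16}: the derivatives in the definition of $\rbis$ are
always compared by $\wbis$, and \textsc{CIn} has the side condition
$\tilde x\fresh\Psi$, which is vacuous for $\Psi=\one$.
Section~\ref{sec:examples} shows that the theorem fails otherwise.

\begin{defi}[Structural congruence]
The relation $\equiv$ is the least equivalence on agents that is preserved
by all operators and satisfies the five laws of Definition~\ref{def:rearr}
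and, for $a\fresh M,N,\tilde x,X,\tilde\varphi$, the laws
\begin{gather*}
\bang P\equiv P\mid\bang P\qquad(\nu a)\nil\equiv\nil\qquad
\case\tilde\varphi:(\nu a)\tilde P\equiv(\nu a)\case\tilde\varphi:\tilde P\\
\out MN.(\nu a)P\equiv(\nu a)\out MN.P\qquad
\lin M{\tilde x}X.(\nu a)P\equiv(\nu a)\lin M{\tilde x}X.P .
\end{gather*}
\end{defi}

\subsection{Invariance, transitivity and the structural laws}

A relation is \emph{invariant} if it is equivariant and is preserved when
the assertion is changed up to $\simeq$ and the agents up to $\cong$.

\begin{lem}\label{lem:inv}\leavevmode
\begin{enumerate}
\item If $\TT$ is equivariant, it suffices to check \textup{(V)} with
$\bn(\alpha)$ chosen fresh.
\item If $\TT$ is invariant, so is $\Sim(\TT)$.
\item The relations $\sbis$, $\rbis$ and $\wbis$ are invariant, and
${\cong}\subseteq{\sbis_\Psi}\subseteq{\rbis_\Psi}\subseteq{\wbis_\Psi}$.
\end{enumerate}
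\end{lem}
\begin{proof}
(1) Let an output with bound names $\tilde a\fresh\Psi,Q$ and an assertion
$\Psi'$ be given, and let $\pi$ swap $\tilde a$ with fresh names. Answer
the alpha-variant with bound names $\pi\tilde a$, for the assertion
$\pi\Psi'$. By Corollary~\ref{cor:trans}(1), $\tilde a$ is fresh for the
object and the derivative of the output in the answer. So we can
alpha-convert that output back and apply $\pi$ to the rest of the run.

(2) This follows from (1), equivariance and Corollary~\ref{cor:trans}(2).

(3) The invariant closure of a closed relation is closed, so invariance
follows from (2) and maximality. The identity is contained in $\sbis$, and
hence so is $\cong$. Strong runs are rooted runs, and rooted runs are weak
runs. This gives first ${\sbis}\subseteq{\wbis}$, then
${\sbis}\subseteq{\rbis}$, and finally
${\rbis}\cup{\wbis}\subseteq{\wbis}$.
\end{proof}

From now on we form transitions and runs up to $\cong$ and $\simeq$, and
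choose the bound names of the transition to be answered fresh.

\begin{lem}\label{lem:runs}
Let $\asymp$ be $\sbis$ in the strong mode or $\wbis$ in the weak mode. If
$P\asymp_\Psi Q$ and $P\run\ell\Psi P'$ with $\bn(\ell)\fresh\Psi,Q$, then
$Q\run\ell\Psi Q'$ for some $Q'$ with $P'\asymp_{\Psi\ell}Q'$. Moreover,
$\sbis_\Psi$, $\wbis_\Psi$ and $\rbis_\Psi$ are equivalences.
\end{lem}
\begin{proof}
Answer the transitions of the run in order and concatenate the answers.
This works because $\tau$-transitions create no free names and $\le_\Psi$
is transitive.

Only transitivity remains. If $P\asymp_\Psi Q\asymp_\Psi R$, a transition
of $P$ is answered by a run of $Q$, and that run by a run of $R$. So the
closed relation ${\asymp}\circ{\asymp}$ is contained in
$\Sim({\asymp}\circ{\asymp})$, hence in $\asymp$. If
$P\rbis_\Psi Q\rbis_\Psi R$, then (V) holds because $P\wbis_\Psi R$. For
(T), answer the first transition of the nonempty run of $Q$ using $\rbis$,
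and the others using $\wbis$.
\end{proof}

\begin{lem}\label{lem:laws}
The two sides of each structural law are related by $\sbis_\Psi$, for all
$\Psi$.
\end{lem}
\begin{proof}
The laws of $\cong$ are covered by Lemma~\ref{lem:inv}. In the other five,
both sides are guarded, so they statically imply each other. It suffices to
show that they have the same transitions other than $\iota$, up to $\cong$,
in every environment. For replication this is the rule \textsc{Rep}. For
the rest we use Theorem~\ref{thm:steps}. The two sides of the case law have
the same non-idle steps, obtained by applying two step rules in either
order. The law for $(\nu a)\nil$ is the instance with no branches. In the
prefix laws choose $a$ fresh for the environment and the action. The two
sides then have the same test and the same results. For input this uses
$((\nu a)P)[\tilde x:=\tilde L]=(\nu a)(P[\tilde x:=\tilde L])$, which
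holds because $a\fresh\tilde L$ by (M).
\end{proof}

\subsection{Parallel composition and restriction}

For an invariant relation $\RR$, let $\RR^\circ$ be the invariant closure
of the set of triples
\[
\bigl(\Psi,\ (\nu A)(P\mid R),\ (\nu A)(Q\mid R)\bigr)
\quad\text{with $R$ flat, }A\fresh\Psi\text{ and }
\RR(\Psi\otimes\Psi_R,P,Q).
\]
If $\RR$ is closed, so is $\RR^\circ$, since $A$ can be renamed away from an
added assertion. For flat $R$ and $A\fresh\Psi$ we have
\begin{align}
Q\tr\tau{\Psi\otimes\Psi_R}Q'&\quad\text{implies}\quad
(\nu A)(Q\mid R)\tr\tau\Psi(\nu A)(Q'\mid R),\label{eq:lift}\\
P\le_{\Psi\otimes\Psi_R}Q&\quad\text{implies}\quad
(\nu A)(P\mid R)\le_\Psi(\nu A)(Q\mid R).\label{eq:static}
\end{align}
The first is \textsc{Par} and \textsc{Scope}. The second is immediate for
conditions that avoid $A$. It follows for all conditions by swapping $A$
with fresh names, which fixes $\Psi$ and both restricted agents.

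\begin{lem}\label{lem:static}
Let $\RR$ and $\TT$ be invariant. In each mode, $\RR\subseteq\Sim(\TT)$
implies $\RR^\circ\subseteq\Sim(\TT^\circ)$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:inv}(2) it suffices to consider $U=(\nu A)(P\mid R)$ and
$V=(\nu A)(Q\mid R)$ as above, with $\RR(\Theta,P,Q)$ for
$\Theta=\Psi\otimes\Psi_R$. Let $U\tr\alpha\Psi U'$ and $\Psi'$ be given,
where $\Psi'=\one$ if $\alpha=\tau$.

\emph{Splitting the step.} Realise the transition by a step whose name set
$E$ satisfies $E\fresh\Psi,U,V$ and $E\setminus\bn(\alpha)\fresh\Psi'$.
Since also $A\fresh\Psi,U,V$, the permutation in~\eqref{eq:inv} can be taken
to fix $\Psi$, $U$ and $V$. After applying it to $A,P,Q,R$ we have
\[
E=A\uplus B\uplus C,\qquad P\step B\Lambda P_1,\qquad R\step C\Gamma R_1 .
\]
Here $B,C\fresh P,Q,R,\Theta$ and $\Psi_\Gamma\simeq\Psi_R$.

The step of $P$ realises an action $\beta$ in $\Theta$, with some result
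$P'$. Namely, $\beta=\iota$ if $\Lambda$ has no offer, and $\beta=\tau$ if
it has two. If it has one, $\beta$ is the corresponding input or output.
Its subject is that of the offer in $\Gamma$ if $\alpha=\tau$, and that of
$\alpha$ otherwise. Lemma~\ref{lem:basic}(1) gives the freshness conditions
in the former case. By Lemma~\ref{lem:sep},
\[
U'\cong(\nu A')(P'\mid R_1),\qquad\text{where }
A'=(A\cup C\cup\bn(\beta))\setminus\bn(\alpha).
\]

If $\beta=\tau$, then $\alpha=\tau$, the step of $R$ is idle, and
$U'\cong(\nu A)(P'\mid R)$. By~\eqref{eq:lift}, the answer of $Q$ lifts to
an answer of $V$ of the same length. So assume $\beta\ne\tau$.

\emph{Answering $\beta$.} By Lemma~\ref{lem:basic}(4),
$R_1\cong(\nu D)R'$ with $D$ fresh, $R'$ flat and
$\Psi_{R'}\simeq\Psi_R\otimes\Psi''$. Put
$\Theta'=\Theta\otimes(\Psi''\otimes\Psi')$, so that
$\Theta'\simeq(\Psi\otimes\Psi')\otimes\Psi_{R'}$. Clause (V) for
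$P\tr\beta\Theta P'$ gives
\[
Q\Rightarrow_\Theta Q_1\tr\beta\Theta Q_2\Rightarrow_{\Theta'}Q',\qquad
P\le_\Theta Q_1,\qquad\TT(\Theta',P',Q').
\]
Realise the middle transition by $Q_1\step{B'}{\Lambda'}Q_3$, with
$B'\setminus\bn(\beta)$ fresh.

\emph{Recombining.} Since $\n(Q_1)\subseteq\n(Q)$ and
$\bn(\beta)\subseteq B$, this step combines with the unchanged step of $R$
to give
\[
(\nu A)(Q_1\mid R)\step{A\uplus B'\uplus C}{\Lambda'+\Gamma}Q_3\mid R_1 .
\]
We claim that this realises $\alpha$ in $\Psi$. The offers of $\Lambda'$
and $\Lambda$ differ at most in their subject, and $B'$ and $B$ differ only
in names that are fresh for $\Psi$ and $\alpha$. So the same row of the
table applies. The tests must be entailed by
$\Theta\otimes\Psi_{\Lambda'}$. This holds for the conditions in
$\Lambda'$, and for the channel test if $\beta\ne\iota$, because up to
symmetry of $\ch$ these are the tests for $\beta$. Any other test $\varphi$
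is a test of the original step that comes from $\Gamma$ and the subject of
$\alpha$. Thus $B,B'\fresh\varphi$, and Lemma~\ref{lem:basic}(2) together
with $P\le_\Theta Q_1$ gives
\[
\Theta\otimes\Psi_\Lambda\vdash\varphi
\ \Longrightarrow\ \Theta\otimes\F(P)\vdash\varphi
\ \Longrightarrow\ \Theta\otimes\F(Q_1)\vdash\varphi
\ \Longrightarrow\ \Theta\otimes\Psi_{\Lambda'}\vdash\varphi .
\]
This proves the claim. Up to $\cong$ the result is
$(\nu A')(Q_2\mid R_1)$, and $D\fresh Q_2$ by
Corollary~\ref{cor:trans}(1). Since $A',D\fresh\Psi,\Psi'$,
Theorem~\ref{thm:steps} and~\eqref{eq:lift} give
\[
V\Rightarrow_\Psi(\nu A)(Q_1\mid R)\tr\alpha\Psi
(\nu\,A'\cup D)(Q_2\mid R')\Rightarrow_{\Psi\otimes\Psi'}
(\nu\,A'\cup D)(Q'\mid R').
\]
The last agent is related to $U'\cong(\nu\,A'\cup D)(P'\mid R')$ by
$\TT^\circ$ in $\Psi\otimes\Psi'$. If $\alpha\ne\tau$, this is the required
run by~\eqref{eq:static}. If $\alpha=\tau$, it has exactly one
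$\tau$-transition in the strong mode and at least one in the other modes,
as required.
\end{proof}

\begin{cor}\label{cor:par}
The relations $\sbis$, $\wbis$ and $\rbis$ satisfy \textsc{CPar} and
\textsc{CRes}.
\end{cor}
\begin{proof}
Lemma~\ref{lem:static} and maximality give
${\sbis}^\circ\subseteq{\sbis}$ and ${\wbis}^\circ\subseteq{\wbis}$, and
then ${\rbis}^\circ\subseteq{\rbis}$. For \textsc{CRes} take $R=\nil$. For
\textsc{CPar}, write $R\cong(\nu A)R'$ with $A$ fresh and $R'$ flat, and
extend $\Psi$ by $\Psi_{R'}$.
\end{proof}

\subsection{Replication}

Let $G^0=\nil$ and $G^{n+1}=G\mid G^n$.

\begin{lem}\label{lem:finite}
Let $G$ be guarded, and let $\bn(\ell)$ be chosen fresh.
\begin{enumerate}
\item If $R\run\ell\Psi R'$, then $R\mid G\run\ell\Psi R'\mid G$.
\item If $R\mid\bang G\run\ell\Psi T$, then $R\mid G^n\run\ell\Psi R'$ and
$T\cong R'\mid\bang G$ for some $n$ and $R'$.
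\end{enumerate}
\end{lem}
\begin{proof}
A guarded component contributes an assertion equivalent to $\one$. It
therefore has no effect on static implication, and (1) follows by
\textsc{Par}.

For (2), induction on steps shows that each step of $\bang G$ has the label
of a step from some $G^n$ to some $G'$, and has target $G'\mid\bang G$ up to
$\cong$: the idle rule gives $n=0$, and each unfolding adds one copy. The
name set of a step of $R\mid\bang G$ is fresh for $G$. So
Theorem~\ref{thm:steps} gives (2) for a single transition. Along a run we
thus obtain transitions from $R_i\mid G^{n_i}$ to $R_{i+1}$, with $R_0=R$.
Take $n=\sum_i n_i$, and carry the copies not yet used by \textsc{Par} as
in (1).
\end{proof}

\begin{lem}\label{lem:bang}
The relations $\sbis$, $\wbis$ and $\rbis$ satisfy \textsc{CBang}.
\end{lem}
\begin{proof}
Let $P$ and $Q$ range over guarded agents. For each of the three relations,
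\textsc{CPar}, transitivity and the law $\bang Q\equiv Q\mid\bang Q$ show
that
\begin{equation}\label{eq:absorb}
P\asymp_\Psi Q\quad\text{implies}\quad
R\mid P^n\mid\bang Q\ \asymp_\Psi\ R\mid Q^n\mid\bang Q\ \asymp_\Psi\
R\mid\bang Q .
\end{equation}
First let $\asymp$ be $\sbis$ or $\wbis$. Let $\RR$ consist of the triples
$(\Psi,U,V)$ such that
\[
P\asymp_\Psi Q,\qquad U\asymp_\Psi R\mid\bang P,\qquad
R\mid\bang Q\asymp_\Psi V
\]
for some $P,Q,R$. It is closed and equivariant. A transition of $U$ to $U'$
is answered by a run of $R\mid\bang P$, for each required label $\ell$. By
Lemma~\ref{lem:finite}(2), this run ends in some
$R'\mid\bang P\asymp_{\Psi\ell}U'$ with $R\mid P^n\run\ell\Psi R'$. By
Lemma~\ref{lem:finite}(1),
$R\mid P^n\mid\bang Q\run\ell\Psi R'\mid\bang Q$. By~\eqref{eq:absorb} and
Lemma~\ref{lem:runs}, $V\run\ell\Psi V'$ with
$R'\mid\bang Q\asymp_{\Psi\ell}V'$. So $\RR(\Psi\ell,U',V')$. Hence
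$\RR\subseteq{\asymp}$, and $R=\nil$ gives \textsc{CBang}.

Now consider the closed set of triples $(\Psi,\bang P,\bang Q)$ with
$P\rbis_\Psi Q$. Clause (V) holds because $\bang P\wbis_\Psi\bang Q$. For
(T), Lemma~\ref{lem:finite} in the strong mode shows that a
$\tau$-derivative of $\bang P$ has the form $R'\mid\bang P$, with
$P^n\mid\bang Q\tr\tau\Psi R'\mid\bang Q$. By~\eqref{eq:absorb} for
$\rbis$, the agent $\bang Q$ has a rooted $\tau$-run to some
$V'\wbis_\Psi R'\mid\bang Q\wbis_\Psi R'\mid\bang P$.
\end{proof}

\subsection{Prefixes and case}

\begin{lem}\label{lem:prefix}
The relations $\sbis$, $\wbis$ and $\rbis$ satisfy \textsc{COut} and
\textsc{CIn-2}. The relations $\sbis$ and $\rbis$ satisfy \textsc{CCase}.
\end{lem}
\begin{proof}
For each rule, let $\RR$ be the set of conclusions of its instances with
true premises. It is closed. We show
$\RR\subseteq\Sim(\RR\cup{\sbis})$ in the strong mode when the premises use
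$\sbis$, and $\RR\subseteq\Sim(\RR\cup{\wbis})$ in the rooted mode
otherwise. The former gives $\RR\subseteq{\sbis}$. The latter gives
$\RR\subseteq{\wbis}$, and then $\RR\subseteq{\rbis}$.

All agents related by $\RR$ are guarded, so $\iota$ is answered by $\iota$
alone, staying in $\RR$. A transition of a prefix is answered by the same
prefix, with the same $\tilde L$ for an input (Lemma~\ref{lem:subst}). The
premise of the rule relates the derivatives.

Any other transition of $\case\tilde\varphi:\tilde P$ is a transition of
some $P_i$ with $\Psi\vdash\varphi_i$. In the strong and rooted modes the
answering run of $Q_i$ is nonempty, and its first transition takes place in
$\Psi$. By \textsc{Case} the run can start from
$\case\tilde\varphi:\tilde Q$ instead. The static implication is
unaffected, since $P_i$, $Q_i$ and both case statements are guarded.
\end{proof}

\subsection{The main theorems}

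\begin{thm}\label{thm:bisim}
For every sorted psi-calculus, strong bisimilarity $\sbis$ is a
\textsc{CCase}-pseudo-congruence, and weak bisimilarity $\wbis$ is a
pseudo-congruence.
\end{thm}
\begin{proof}
Combine Lemma~\ref{lem:runs}, Corollary~\ref{cor:par} and
Lemmas~\ref{lem:bang} and~\ref{lem:prefix}.
\end{proof}

\begin{thm}\label{thm:cong}
For every sorted psi-calculus, $\sim$ and $\approx$ are congruences.
\end{thm}
\begin{proof}
By the same four results, $\sbis$ and $\rbis$ are both
\textsc{CCase}-pseudo-congruences. So $\sim_\Psi$ and $\approx_\Psi$ are
equivalences. Fix a rule and a sequence $\tilde\sigma$. The binders in
\textsc{CRes} and \textsc{CIn} are fresh for $\Psi$, so by equivariance we
may take them fresh for $\tilde\sigma$ too. Then $\tilde\sigma$ distributes
over the operator, and we apply the same rule for $\sbis$ or $\rbis$. For
\textsc{CIn} we apply \textsc{CIn-2}, whose premise is the hypothesis for
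the sequences $\tilde\sigma[\tilde x:=\tilde L]$.
\end{proof}

\begin{thm}\label{thm:struct}
For every sorted psi-calculus and every $\Psi$, the relations
$\sbis_\Psi$, $\sim_\Psi$, $\wbis_\Psi$ and $\approx_\Psi$ contain
$\equiv$.
\end{thm}
\begin{proof}
With binders chosen fresh, a substitution maps an instance of a structural
law to an instance of the same law. So the laws hold for $\sim_\one$ by
Lemma~\ref{lem:laws}, and ${\equiv}\subseteq{\sim_\one}$ by
Theorem~\ref{thm:cong}. Since $\sbis$ is closed and invariant,
${\sim_\one}\subseteq{\sim_\Psi}$. By Lemma~\ref{lem:inv}(3), $\sim_\Psi$
is contained in the other three relations.
\end{proof}

\section{Two Counterexamples}\label{sec:examples}

We now justify the two readings adopted in
Section~\ref{sec:recollection}. Both examples concern the wording
of~\cite{BGPVA16}; we make no claim of an error in its proof scripts.

\begin{exa}[Weak $\tau$-bisimulation]
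Read literally, Definition 3.7 of~\cite{BGPVA16} compares the derivatives
after a visible action by the weak $\tau$-bisimulation itself. The
resulting relation is not transitive. Take the pi-calculus as a
psi-calculus. Let $a$ be an output prefix, let $+$ be a case statement with
true conditions, and let the prefix $\tau$ be a communication on a private
channel. Put
\[
P=a.\tau.\nil+\tau.a.\tau.\nil,\qquad Q=\tau.a.\tau.\nil,\qquad
R=\tau.a.\nil .
\]
The agents $P$ and $Q$ answer each other's transitions by nonempty runs
with strongly bisimilar derivatives. The agents $Q$ and $R$ start only with
$\tau$, and their derivatives are weakly bisimilar. Both facts survive
substitution. But $P$ can do $a$ and become $\tau.\nil$, whereas after $a$
the agent $R$ has no $\tau$-transition. So the literal definition relates
$P$ to $Q$ and $Q$ to $R$, but not $P$ to $R$.
\end{exa}

\begin{exa}[The side condition of \textsc{CIn}]
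Definition 3.10 of~\cite{BGPVA16} omits $\tilde x\fresh\Psi$. Consider a
calculus with one sort, in which all sort predicates hold. Terms and
patterns are names, $\Vars(x)=\{\{x\}\}$, and $\Match(N,x,x)=\{N\}$, with no
other matches. Assertions are finite sets of names, composed by union.
Substitution is the usual one on terms and assertions, and the identity on
patterns.

The conditions are $\top$, $\bot$, $\mathsf{only}(v)$, and
$\langle u,v\rangle$ for $u\ne v$. Let $M\ch K$ be $\top$ if $M=K$ and
$\bot$ otherwise. An assertion $\Psi$ entails $\top$, entails
$\mathsf{only}(v)$ if $\Psi\subseteq\{v\}$, and entails nothing else. Two
assertions are equivalent iff they are equal or both have at least two
elements, so union respects $\simeq$. On conditions define
\[
\langle u,v\rangle[v:=w]=\langle u,w\rangle\quad(w\ne u),\qquad
\langle u,v\rangle[u:=w]=\mathsf{only}(v),
\]
and let every other case give $\bot$. This is equivariant and satisfies
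(S1).

Let $P=\case\langle x,z\rangle:\out zz.\nil$. A sequence of substitutions
turns its condition into $\bot$, or into $\langle x,v\rangle$ or
$\mathsf{only}(v)$ with $v\ne x$. No superset of $\{x\}$ entails any of
these, so $P\sim_{\{x\}}\nil$. On the other hand, for distinct $c,x,y,z$,
\[
(\lin cxx.P)[z:=x]=\lin cyy.\,\case\langle y,x\rangle:\out xx.\nil .
\]
After an input this becomes $\case\mathsf{only}(x):\out xx.\nil$, which has
an output in the environment $\{x\}$. The agent $(\lin cxx.\nil)[z:=x]$
never has an output. So without the side condition, \textsc{CIn} fails for
both $\sim$ and $\approx$.
\end{exa}

\section{Conclusions and further work}

We have proved the congruence properties and structural laws of sorted
psi-calculi from the definitions. The interplay of frames, environments and
channel equivalence is confined to Theorem~\ref{thm:steps} and
Lemma~\ref{lem:static}. Associativity and scope extension need no case
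analysis on communications, and the weak equivalences need no separate
development. Sorts enter only through well-formedness and the supply of
fresh names, so no reduction to a single name sort is needed either.

The proof has not been machine-checked, and it would be interesting to see
how much it shortens the Isabelle development. Transitivity of channel
equivalence is used only once, in the \textsc{Com} case of
Theorem~\ref{thm:steps}. This suggests trying steps also for the more
general connectivity of~\cite{AP20}.

\begin{thebibliography}{BGP{$^{+}$}16}

\bibitem[{\AA}P20]{AP20}
J.~{\AA}man Pohjola.
Psi-calculi revisited: connectivity and compositionality.
\emph{Logical Methods in Computer Science}, 16(4:16), 2020.

\bibitem[{\AA}PP16]{APP16}
J.~{\AA}man Pohjola and J.~Parrow.
Bisimulation up-to techniques for psi-calculi.
In \emph{Proc.\ CPP 2016}, pages 142--153. ACM, 2016.

\bibitem[Ben12]{Ben12}
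J.~Bengtson.
Psi-calculi in Isabelle.
\emph{Archive of Formal Proofs}, entry \texttt{Psi\_Calculi}, 2012.

\bibitem[BGP{$^{+}$}16]{BGPVA16}
J.~Borgstr\"om, R.~Gutkovas, J.~Parrow, B.~Victor, and J.~{\AA}man Pohjola.
A sorted semantic framework for applied process calculi.
\emph{Logical Methods in Computer Science}, 12(1:8), 2016.
arXiv:1510.01044.

\bibitem[BJPV11]{BJPV11}
J.~Bengtson, M.~Johansson, J.~Parrow, and B.~Victor.
Psi-calculi: a framework for mobile processes with nominal data and logic.
\emph{Logical Methods in Computer Science}, 7(1:11), 2011.

\bibitem[BPW16]{BPW16}
J.~Bengtson, J.~Parrow, and T.~Weber.
Psi-calculi in Isabelle.
\emph{Journal of Automated Reasoning}, 56(1):1--47, 2016.

\bibitem[BZ10]{BZ10}
M.~Bartoletti and R.~Zunino.
Primitives for contract-based synchronization.
arXiv:1010.5570, 2010.

\bibitem[JBPV10]{JBPV10}
M.~Johansson, J.~Bengtson, J.~Parrow, and B.~Victor.
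Weak equivalences in psi-calculi.
In \emph{Proc.\ LICS 2010}, pages 322--331. IEEE, 2010.

\bibitem[JVP10]{JVP10}
M.~Johansson, B.~Victor, and J.~Parrow.
A fully abstract symbolic semantics for psi-calculi.
In \emph{Proc.\ SOS 2009}, EPTCS, 2010. arXiv:1002.2867.

\bibitem[Mil93]{Mil93}
R.~Milner.
The polyadic $\pi$-calculus: a tutorial.
In \emph{Logic and Algebra of Specification}. Springer, 1993.

\bibitem[Pit03]{Pit03}
A.~M. Pitts.
Nominal logic, a first order theory of names and binding.
\emph{Information and Computation}, 186:165--193, 2003.

\bibitem[SM92]{SM92}
D.~Sangiorgi and R.~Milner.
The problem of ``weak bisimulation up to''.
In \emph{Proc.\ CONCUR '92}, LNCS 630, pages 32--46. Springer, 1992.

\bibitem[SW01]{SW01}
D.~Sangiorgi and D.~Walker.
\emph{The $\pi$-calculus: a Theory of Mobile Processes}.
Cambridge University Press, 2001.

\end{thebibliography}
\end{document}
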